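\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,hmargin=2.8cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Two-Spectra Characterization of Limit-Circle\\
Jacobi Matrices with Entries of Power Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
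\maketitle

\begin{abstract}
We give necessary and sufficient conditions for two real sequences to be the spectra of two self-adjoint extensions of a Jacobi operator from an explicit class of limit circle matrices, whose off-diagonal entries grow like $n^\beta$, $\beta>1$. The conditions consist only of interlacing and eigenvalue asymptotics, as in the Marchenko--Ostrovskii theorem for Sturm--Liouville operators. The proof rests on a sum rule with non-negative terms.
\end{abstract}

\section{Introduction}
Let $J$ be the minimal closed operator in $l_2(\mathbb N)$ generated by the Jacobi matrix
\[
\begin{pmatrix}
q_1&b_1&0&\cdots\\ b_1&q_2&b_2&\\ 0&b_2&q_3&\ddots\\ \vdots&&\ddots&\ddots
\end{pmatrix},\qquad b_n>0,\quad q_n\in\R .
\]
We are concerned with the limit circle case, in which $J$ has deficiency indices $(1,1)$. The self-adjoint extensions $J(\tau)$, $\tau\in\R\cup\{\infty\}$, then have discrete spectra. Silva and Weder \cite[Thm.\,1]{SW} proved that two of these spectra determine $J$ and both values of $\tau$.

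Uniqueness leaves open what the spectra say about the entries. For regular Sturm--Liouville operators the answer is given by the theorems of Levitan and Gasymov \cite{LG} and of Marchenko and Ostrovskii \cite{MO}: the potentials of a given class correspond exactly to the interlacing pairs of sequences with given asymptotics. Our purpose is to prove a theorem of this kind for Jacobi matrices in the limit circle case.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:ns}. Fix $\beta>1$ and $\gamma\in\R$. We show that the matrices with
\begin{equation}\label{eq:class}
b_n=n^\beta\Big(1+\frac{\beta\gamma}{n}+u_n\Big),\qquad q_n=n^\beta v_n ,
\end{equation}
where $u,v$ belong to the sequence space defined by \eqref{eq:X} below, correspond exactly to the pairs $\dots<\lambda_k<\mu_k<\lambda_{k+1}<\dots$ such that
\begin{gather*}
c_\beta\sgn(\lambda_k)|\lambda_k|^{1/\beta}=k+\tfrac\gamma2\sgn k+\epsilon_k,\\
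\sum_{j\ne k}\Big(\frac{\epsilon_j-\epsilon_k}{j-k}\Big)^2<\infty,\qquad
\sum_k\Big(\frac{\mu_k-\lambda_k}{\lambda_{k+1}-\lambda_k}-\theta\Big)^2<\infty
\end{gather*}
for some $\theta\in(0,1)$. Here $c_\beta$ is an explicit constant. No smallness is assumed on either side. The link between the two sides is Theorem~\ref{thm:dB} in Section~\ref{sec:dB}, which describes the de~Branges spaces of these matrices.

Conditions on two spectra, with no restriction on the entries, are stated in \cite[Thm.\,2]{SW} in terms of infinite products. Their sufficiency is deduced there from Hamburger's description of N-extremal measures. Koosis \cite{Ko} showed that this description fails in general, and its correction by Borichev and Sodin \cite{BoS} involves a whole family of test functions. We use none of these criteria. For our data the density of polynomials is a conclusion.

For entries of power growth, earlier work deals with the direct problem. It starts with Berezanski\u{\i}'s theorem \cite{Be} and gives the order of the Nevanlinna matrix \cite{BSz,Ro}, bounds for the density of the spectrum \cite{Pr}, and the exact type for polynomial birth and death rates \cite{Bo}; see the survey \cite{RW}. Losev \cite{Lo} obtained estimates in both directions for lacunary spectra. To our knowledge, no exact correspondence between entries of power growth and two spectra was known in the limit circle case.

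Our method is that of sum rules \cite{KS}. Its model is the strong Szeg\H{o} theorem of Golinskii and Ibragimov \cite{GI}, which Ryckman \cite{Ry} carried over to bounded Jacobi matrices. Entropy has been compared with the oscillation of coefficients, in the Szeg\H{o} class of canonical systems, by Bessonov and Denisov \cite{BD}. The determinant computation in Proposition~\ref{prop:sum} is the one used by Basor and Widom \cite{BW} and, for model spaces, by B\"ottcher \cite{Bt}. The positivity in that proposition has the same origin as the inequality of Deift and Simon \cite{DS} for the Lyapunov exponent. The new step is a choice of multipliers which turns these facts into a sum of non-negative terms adapted to growing entries.

The text is arranged as follows. Section~\ref{sec:pre} introduces the spaces and a reference entire function. Section~\ref{sec:sum} contains the sum rule, and Section~\ref{sec:ent} compares its terms with the entries. The two theorems are proved in Sections~\ref{sec:dB} and~\ref{sec:ns}.

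\section{Preliminaries}\label{sec:pre}
The polynomials of the first kind are defined by $P_{-1}=0$, $P_0=1$ and $zP_{k-1}=b_kP_k+q_kP_{k-1}+b_{k-1}P_{k-2}$. They satisfy
\begin{equation}\label{eq:CD}
b_k\im\big(P_k(z)\overline{P_{k-1}(z)}\big)=\im z\sum_{l<k}|P_l(z)|^2 .
\end{equation}
The limit circle case occurs if and only if $\sum|P_n(z)|^2<\infty$ for all $z$. Each real $x$ is then an eigenvalue of exactly one $J(\tau)$, whose other eigenvalues are the real zeros $t$ of $\sum P_n(x)P_n(t)$ \cite{Ak}.

An entire function $E$ is called a \emph{Hermite--Biehler function} if it has no real zeros and $|E^*|<|E|$ in $\C_+$, where $E^*(z)=\overline{E(\bar z)}$. We put $\Theta_E=E^*/E$. The \emph{phase} of $E$ is a continuous function $\phi$ with $Ee^{\I\phi}>0$ on $\R$; one has $\phi'>0$. The de~Branges space $\cH(E)\subset L_2(\R,|E|^{-2}dx)$ consists of the entire functions $F$ for which $F/E$ and $F^*/E$ lie in the Hardy space $H^2$ of $\C_+$. By \cite{dB}, its reproducing kernel satisfies, for $z\in\C_+$ and $x,t\in\R$,
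\begin{equation}\label{eq:ker}
K_E(z,z)=\frac{|E(z)|^2(1-|\Theta_E(z)|^2)}{4\pi\im z},\quad
K_E(x,t)=|E(x)E(t)|\frac{\sin(\phi(x)-\phi(t))}{\pi(x-t)} .
\end{equation}
In particular,
\begin{equation}\label{eq:sin}
\int_\R\frac{\sin^2(\phi(x)-\phi(t))}{(x-t)^2}\,dt=\pi\phi'(x).
\end{equation}
We say that $E$ \emph{belongs to} $J$ if $\{P_n\}$ is an orthonormal basis of $\cH(E)$. In that case $J$ is in the limit circle case and, by \eqref{eq:ker}, the spectra of its self-adjoint extensions are precisely the sets
\begin{equation}\label{eq:spectra}
\{x\in\R:\ \phi(x)/\pi\in\theta+\Z\},\qquad 0\le\theta<1 .
\end{equation}

From now on $\beta>1$ and $\gamma\in\R$ are fixed, and
\[
\rho=\frac1\beta,\qquad
c_\beta=\frac{\Gamma(\frac{1-\rho}2)}{2^{1+\rho}\sqrt\pi\,\Gamma(1-\frac\rho2)},\qquad
X(s)=\sgn(s)\,|s/c_\beta|^\beta .
\]
Let $\dot H^{1/2}$ be the space of functions on $\R$ with $\iint|f(x)-f(t)|^2(x-t)^{-2}dx\,dt<\infty$. Let $h^{1/2}\supset l_2(\Z)$ be the space of sequences with $\sum_{j\ne k}|\epsilon_j-\epsilon_k|^2(j-k)^{-2}<\infty$. For $g(z)=\sum_{n\geq0}\hat g_n\big(\frac{z-\I}{z+\I}\big)^n$ analytic in $\C_+$, put
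\[
\cD(g)=\frac1\pi\iint_{\C_+}|g'|^2=\sum n|\hat g_n|^2 .
\]
We need the following standard facts \cite{EKMR,Ga}.
\begin{enumerate}[(D1)]
\item A real function is in $\dot H^{1/2}$ if and only if it is the boundary value of $\im g$ for some $g$ with $\cD(g)<\infty$. Composition with $X$ or its inverse preserves $\dot H^{1/2}$, since $z|z|^{\beta-1}$ is quasiconformal.
\item If $\cD(g)\le R$ and $g(\I)=0$, then $|g(z)|^2\le R\log\frac{|z+\I|^2}{4\im z}$, and $\int e^{p|g(x)|}\frac{dx}{1+x^2}\le C(p,R)$ for every $p$. Consequently, if $g_n\to g$ pointwise in $\C_+$ and $\cD(g_n)$ is bounded, then $|e^{-g_n}|^2\to|e^{-g}|^2$ in $L_1(\frac{dx}{1+x^2})$.
\item If $\cD(g)<\infty$, then $e^{-g}/(z+\I)$ is an outer function in $H^2$. Moreover, $\re g$ is the sum of a bounded function and one of arbitrarily small BMO norm. Hence $|e^{-g}|^2$ is an $A_2$ weight, and the Riesz projection $P_+$ is bounded on $L_2(|e^{-g}|^2dx)$.
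\end{enumerate}

A \emph{block} is a set $I=\{n,\dots,n+h-1\}$, where $h\in\{1,2,4,\dots\}$ and $n$ is a positive multiple of $h$. Its weight is $W_I=nh^{-\rho}$. We denote by $\cX$ the space of sequences $x=\{x_k\}_{k\ge1}$ such that
\begin{equation}\label{eq:X}
\sum_I W_I\,|x(I)|^2<\infty,\qquad x(I):=\sum_{k\in I}(-1)^kx_k .
\end{equation}
The class $\cJ$ consists of the Jacobi operators which satisfy \eqref{eq:class} with $u,v\in\cX$. The Cauchy--Schwarz inequality and the terms with $h=1$ show, respectively, that
\begin{equation}\label{eq:incl}
\sum k^{2-\rho}|x_k|^2<\infty\ \Longrightarrow\ x\in\cX\ \Longrightarrow\ \sum k|x_k|^2<\infty .
\end{equation}
With $A_m=\sum_{k\le m}(-1)^kx_k$, define
\[
M_I(x)=\max_{m\in I}|A_m-A_{n-1}|,\qquad
\Omega_I(x)^2=\min_{a\in\C}\frac1h\sum_{m=n-1}^{n+h-1}|A_m-a|^2 .
\]

\begin{lemma}\label{lem:X}
Replacing $|x(I)|$ in \eqref{eq:X} by $M_I(x)$ or by $\Omega_I(x)$ gives the same space. If $x\in\cX$, then $\sum_{k\in I}|x_k|\to0$ as $n\to\infty$, and $\cX$ contains the shifted sequences $\{x_{k\pm1}\}$ and every $x'$ with $x'_k-x_k=O(|x_k|^2+k^{-2})$.
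\end{lemma}
\begin{proof}
For numbers $F_I\ge0$ put $\tilde F_I=\sum_{l\ge0}(\sum F_{I'}^2)^{1/2}$, the inner sum being over the blocks $I'\subset I$ of length $2^{-l}h$. For these blocks $W_I\le2^{-l\rho}W_{I'}$. Minkowski's inequality therefore gives $\sum W_I\tilde F_I^2\le C\sum W_IF_I^2$.

An initial segment of $I$ is a disjoint union of blocks of distinct lengths, so $M_I\le\tilde F_I$ with $F_I=|x(I)|$. Clearly $\Omega_I\le M_I$. The minimizing constants for a block $I$ and for its half $I'$ differ by at most $C(\Omega_I+\Omega_{I'})$. Halving repeatedly towards either end of $I$, we get $|x(I)|\le C\tilde\Omega_I$. This proves the first assertion.

Since $h\le n$, we have $(\sum_I|x_k|)^2\le\sum_{k\ge n}k|x_k|^2\to0$. A shift changes $|x(I)|$ by at most two terms with indices next to the ends of $I$, and their total contribution is at most $C\sum k|x_k|^2$. Finally, $\sum_I(|x_k|^2+k^{-2})\le CM_I+h/n^2$, and
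\begin{equation}\label{eq:err}
\sum_IW_I\,h^2n^{-4}<\infty .\qedhere
\end{equation}
\end{proof}

We now introduce the reference function. Define $\kappa>0$ by either of the equal expressions
\begin{equation}\label{eq:kappa}
\kappa^\rho=\frac1{2c_\beta\cos(\pi\rho/2)}=2^\rho\int_0^\infty\frac{s^\rho\,ds}{(1+s^2)^{3/2}},
\end{equation}
and put
\[
y_j=\kappa\max\{j+\gamma-\tfrac12,\tfrac12\}^\beta,\qquad
E_{0,N}(z)=\prod_{j=1}^N\Big(1-\frac{\I z}{y_j}\Big),\qquad E_0=\lim_{N\to\infty}E_{0,N}.
\]
These are Hermite--Biehler functions. Write the counting function of $\{y_j\}$ as
\begin{equation}\label{eq:nu}
\nu(y)=(y/\kappa)^\rho-\gamma\mathbf 1_{y>1}+\nu_0(y).
\end{equation}
For large $y$, $\nu_0$ is a periodic function of $(y/\kappa)^\rho$ with mean zero. Hence $|\nu_0(y)|\le Cy^\rho$ and $|\int_0^y\nu_0|\le Cy^{1-\rho}$ for all $y>0$. We have
\[
\log E_0(z)=\int_0^\infty\frac{-\I z\,\nu(y)}{y(y-\I z)}\,dy
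=\frac{\pi(-\I z/\kappa)^\rho}{\sin\pi\rho}-\gamma\log(1-\I z)+g_0(z),
\]
where $g_0'(z)=-\I\int_0^\infty\nu_0(y)(y-\I z)^{-2}dy$. The two bounds on $\nu_0$ give $|g_0'(z)|\le C\min\{|z|^{\rho-1},|z|^{-\rho-1}\}$ for $\im z\ge0$. Thus the phase of $E_0$ is
\begin{equation}\label{eq:phi0}
\phi_0(x)=\pi X^{-1}(x)-\gamma\arctan x-\im g_0(x),\qquad \cD(g_0)<\infty,\quad g_0'\in L_1(\R).
\end{equation}
We denote by $\cE$ the set of Hermite--Biehler functions which in $\C_+$ have the form $E=E_0e^g$ with $\cD(g)<\infty$.

\medskip\noindent\textbf{Notation.} Whenever a block $I$ is under discussion, $n$ is its first element and $h$ its length. The positive constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O$, may depend on $\beta$, $\gamma$ and the given matrix or sequences. They never depend on $N$, $y$ or running indices.

\section{A sum rule}\label{sec:sum}
Let $N\ge4$ be a power of two, or $N=\infty$. For $1\le x<N$, define $a=a(x)>0$ by
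\begin{equation}\label{eq:a}
\sum_{j=1}^N\Big(1-\frac{y_j}{(y_j^2+4a^2)^{1/2}}\Big)=x .
\end{equation}
Put $a_k=a(k)$ and $a_0=0$, and put $a_N=\infty$ if $N$ is finite. For $y>0$ define the multipliers
\[
p_k=\frac{y}{(y^2+4a_k^2)^{1/2}},\qquad t_k=\frac{1-p_{k-1}}{1+p_k}.
\]
For fixed $k$, these numbers converge as $N\to\infty$ to the ones defined with $N=\infty$. For finite $N$ we have $p_N=0$ and $\sum_{j\le N}p_k(y_j)=N-k$.

Given a Jacobi matrix, put
\[
K_k=\sum_{l<k}|P_l(\I y)|^2,\quad r_k=\frac{K_{k-1}}{K_k},\quad
R_k=\frac{b_kP_k(\I y)}{P_{k-1}(\I y)},\quad \xi_k=\frac{\re R_k}{\im R_k}.
\]
Note that $r_1=t_1=0$. By \eqref{eq:CD}, $\im R_k=y/(1-r_k)$. Computing $|R_k|^2$ in two ways, we get
\begin{equation}\label{eq:b}
b_k^2=\frac{y^2(1+\xi_k^2)\,r_{k+1}}{(1-r_k)(1-r_{k+1})}.
\end{equation}
Define the \emph{entropy}
\begin{gather*}
S_N=\sum_{j=1}^N\Big[\sum_{k=2}^N(1+p_k)H_k+\sum_{k=1}^{N-1}p_k\log(1+\xi_k^2)\Big]_{y=y_j},\\
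H_k=t_k\log\frac{t_k}{r_k}+(1-t_k)\log\frac{1-t_k}{1-r_k}.
\end{gather*}
All its terms are non-negative, and it depends only on $b_k,q_k$ with $k<N$. These entries are defined for every weight $w$ on $\R$ with finite moments up to order $2N-2$, and in that case we write $S_N(w)$.

\begin{proposition}\label{prop:sum}
Let $N<\infty$, $\cD(g)<\infty$, $w_{0,N}=|E_{0,N}|^{-2}$ and $w=|E_{0,N}e^g|^{-2}$. Then
\begin{equation}\label{eq:ineq}
S_N(w)\le S_N(w_{0,N})+\cD(g).
\end{equation}
If $E=E_{0,N}e^g$ is a Hermite--Biehler polynomial of degree $N$, then
\begin{equation}\label{eq:sum}
S_N(w)-\sum_{j=1}^N\log\big(1-|\Theta_E(\I y_j)|^2\big)=S_N(w_{0,N})+\cD(g).
\end{equation}
\end{proposition}
\begin{proof}
Multiply the logarithm of \eqref{eq:b} by $p_k$, sum over $k$, and add $\log K_N=-\sum_{k=2}^N\log r_k$. The result is
\begin{multline*}
\log K_N+2\sum_{k=1}^{N-1}p_k\log\frac{b_k}y=\sum_{k=1}^{N-1}p_k\log(1+\xi_k^2)\\
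-\sum_{k=2}^N(1+p_k)\big[t_k\log r_k+(1-t_k)\log(1-r_k)\big].
\end{multline*}
Let $\cP_N$ be the space of polynomials of degree less than $N$. Let $K^w(z)$ be the diagonal of its reproducing kernel in $L_2(w)$, and $\Delta(w)$ the Gram determinant of $1,\dots,x^{N-1}$. With $s=\int w$, one has $K^w(\I y)=K_N/s$ and $\Delta(w)=s^N\prod_{k<N} b_k^{2(N-k)}$. Summation over $y=y_1,\dots,y_N$ therefore gives
\begin{equation}\label{eq:SL}
S_N(w)=\sum_{j=1}^N\log K^w(\I y_j)+\log\Delta(w)+C_N ,
\end{equation}
where $C_N$ does not depend on $w$.

Put $G=e^{-g}$. For $F\in\cP_N$ the function $FG/E_{0,N}$ is in $H^2$, so the square of its modulus at $\I y$ is at most $(4\pi y)^{-1}\int|F|^2w$. Since $\Theta_{E_{0,N}}(\I y_j)=0$, formula \eqref{eq:ker} yields
\begin{equation}\label{eq:K}
K^w(\I y_j)\le|G(\I y_j)|^{-2}K^{w_{0,N}}(\I y_j).
\end{equation}
For a polynomial $E$ as in the statement, the ratio of the left side to the right side is $1-|\Theta_E(\I y_j)|^2$, again by \eqref{eq:ker}. It remains to prove that
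\begin{equation}\label{eq:det}
\Delta(w)\le\Delta(w_{0,N})\,e^{\cD(g)}\prod_{j=1}^N|G(\I y_j)|^2,
\end{equation}
with equality for such a polynomial.

By (D2) and approximation with partial sums, we may assume that $g$ is analytic on $\overline{\C_+}\cup\{\infty\}$; in the polynomial case this is automatic. Let $T_g$ and $T=e^{-T_g}$ be multiplication by $g$ and $G$ in $H^2$. Let $\Pi$ be the orthogonal projection onto $\mathcal K=\cP_N/E_{0,N}=H^2\ominus\Theta_{E_{0,N}}H^2$. Then $\Pi T=\Pi T\Pi$, and the eigenvalues of this operator on $\mathcal K$ are $G(\I y_j)$. With $M=T^{-1}T^*T(T^*)^{-1}$ we obtain
\[
\frac{\Delta(w)}{\Delta(w_{0,N})}=\det{}_{\mathcal K}(\Pi TMT^*\Pi)=\det{}_{\mathcal K}(\Pi M\Pi)\prod_j|G(\I y_j)|^2 .
\]
The Helton--Howe--Pincus formula \cite{HH} states that $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}$ for bounded operators with trace class commutator. With $A=T_g$ and $B=-T_g^*$ it gives $\det M=e^{\cD(g)}$. As $T^*T\ge TT^*$, we have $M\ge1$, whence $\det_{\mathcal K}(\Pi M\Pi)\le\det M$. This is \eqref{eq:det}.

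In the polynomial case, $\overline G\Theta_E=E_{0,N}^*/E$ on $\R$, which is bounded and analytic in $\C_+$. Thus the self-adjoint operator $T^*T-TT^*$ vanishes on $\Theta_EH^2$, and its range lies in $\cP_N/E$. The range of $M-1$ then lies in $T^{-1}(\cP_N/E)=\mathcal K$, and equality holds.
\end{proof}

\section{The entropy and the entries of the matrix}\label{sec:ent}
Put $\sigma_1=1$ and $\sigma_k=\frac1{2a_{k-1}}+\frac1{2a_k}$ for $k\ge2$. We parametrize Jacobi matrices of size $N$ by complex numbers $\alpha_k$, with $\re\alpha_1=0$, through
\begin{equation}\label{eq:alpha}
b_{k-1}=\frac{e^{\re\alpha_k}}{\sqrt{\sigma_{k-1}\sigma_k}},\qquad q_k=\frac{2\im\alpha_k}{\sigma_k}.
\end{equation}
For finite $N$, the product $b_NP_N$, and so $R_N$, is defined by the recurrence relation. Let $\zeta_k=R_k(1-t_k)/y\in\C_+$ and $\zeta_0=\I$. The relation $R_k=\I y-q_k-b_{k-1}^2/R_{k-1}$ becomes
\begin{equation}\label{eq:ric}
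\zeta_k=f_k(\zeta_{k-1}),\qquad f_k(\zeta)=\I(1-t_k)-2\Lambda_k\im\alpha_k-\frac{t_ke^{2U_k}}{\zeta},
\end{equation}
where $U_1=0$ and
\[
\Lambda_k=\frac{1-t_k}{y\sigma_k},\qquad e^{2U_k}=b_{k-1}^2\frac{(1-t_{k-1})(1-t_k)}{y^2t_k}\quad(k\ge2).
\]
Put $\eta_k=e^{2U_k}\im(-1/\zeta_{k-1})-1$. Then $(1-t_k)/(1-r_k)=\im\zeta_k=1+t_k\eta_k$, which gives
\begin{equation}\label{eq:H}
H_k=t_k(1-t_k)\int_0^{\eta_k}\frac{s\,ds}{(1+s)(1+t_ks)},\qquad \xi_k=\frac{\re\zeta_k}{\im\zeta_k}.
\end{equation}
The entropy thus measures how far the orbit $\zeta_k$ is from $\I$.

\begin{lemma}\label{lem:ref}
Let $y=y_j$ with $j\le N$.
\begin{enumerate}[(a)]
\item For $2\le k\le N/2$,
\begin{gather*}
1-t_k\asymp p_k\asymp\min\{1,y/k^\beta\},\qquad \sqrt{t_k}\asymp\Lambda_k\asymp\min\{1,k^\beta/y\},\\
\Lambda_k=1+O(y/k^\beta).
\end{gather*}
\item $U_k=\re\alpha_k+O(k^{-2})$ for all $k\le N$.
\item If $N<\infty$, then $\sigma_NR_N/\zeta_N$ is positive and equals $1+O(N^{-2})$.
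\item If $N=\infty$, then $J\in\cJ$ if and only if $\alpha\in\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $p=y(y^2+4a(x)^2)^{-1/2}$ and $\chi=(1-p^2)^{1/2}$ as functions of $x$, and let $\Sigma(x)$ be the sum of $p(1-p^2)$ over $y=y_1,\dots,y_N$. Differentiation gives
\begin{equation}\label{eq:der}
(\log a)'=\frac1\Sigma,\quad|\Sigma'|\le2,\quad(\log\chi)'=\frac{p^2}\Sigma,\quad|(\log\chi)''|\le\frac{4p^2}{\Sigma^2}.
\end{equation}
Recall that $y_j\asymp j^\beta$. If $a\le y_N$, then $x\asymp\Sigma\asymp a^\rho$ and $N-x\asymp N$. If $a\ge y_N$, then $x\asymp N$ and $\Sigma\asymp N-x\asymp Ny_N/a$. Hence in all cases, including $N=\infty$,
\begin{equation}\label{eq:size}
a\asymp\frac{x^\beta}{1-x/N},\qquad\Sigma\asymp x\Big(1-\frac xN\Big),\qquad p\lesssim1-\frac xN .
\end{equation}
Since $p_k/y=\chi_k/(2a_k)$, the number $(1+p_k)\Lambda_k$ is a convex combination of $\chi_{k-1}$ and $\chi_k$. Now (a) follows from \eqref{eq:size}. So does (c), because $\zeta_N=\chi_{N-1}\sigma_NR_N$.

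For $2\le k\le N-1$, the definitions give
\[
e^{2(U_{k+1}-\re\alpha_{k+1})}=\prod_\pm\Big(1+w_\pm\Big(\frac{\chi_{k\pm1}}{\chi_k}-1\Big)\Big),\qquad w_\pm=\frac{a_k}{a_k+a_{k\pm1}}.
\]
If $k\le N-2$, then $w_\pm=\frac12+O(1/\Sigma(k))$. By \eqref{eq:der} and \eqref{eq:size}, the logarithm of the product is $O(\max_{[k-1,k+1]}p^2/\Sigma^2)=O(k^{-2})$. If $k=N-1$, then $w_+=0$ and $\log(\chi_{k-1}/\chi_k)=O(N^{-2})$. Finally, $U_2-\re\alpha_2=O(1)$ by (a). This proves (b).

Let $N=\infty$. By \eqref{eq:kappa} and \eqref{eq:nu}, the left side of \eqref{eq:a} equals
\[
\int_0^\infty\frac{4a^2\nu(y)\,dy}{(y^2+4a^2)^{3/2}}=a^\rho-\gamma+O(a^{-\rho}).
\]
Thus both $a_k$ and $(\sigma_k\sigma_{k+1})^{-1/2}$ have the form $k^\beta(1+\beta\gamma/k+O(k^{-2}))$, and $k^\beta\sigma_k=1+O(1/k)$. Lemma~\ref{lem:X} now gives (d).
\end{proof}

The next lemma shows how the alternating sums in \eqref{eq:X} arise.

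\begin{lemma}\label{lem:orbit}
Suppose that $\alpha_k\to0$. Let $I\subset[1,N/2]$ be a block with $n$ sufficiently large, and let $y=y_j\le n^\beta/h$, $j\le N$. Take any points $\tilde\zeta_k\in\C_+$ with $\tilde\zeta_k=f_k(\tilde\zeta_{k-1})$ for $k\in I$, and put $z_k=(\tilde\zeta_k-\I)/(\tilde\zeta_k+\I)$. Then, for $m\in I$,
\begin{multline}\label{eq:orbit}
\Big|(-1)^mz_m-(-1)^{n-1}z_{n-1}-\sum_{k=n}^m(-1)^k\alpha_k\Big|\\
\lesssim\sum_{k=n}^m\Big(\frac1h+|\alpha_k|\Big)\big(|z_{k-1}|+|\alpha_k|\big)+\frac h{n^2}.
\end{multline}
\end{lemma}
\begin{proof}
Put $A=t_ke^{2U_k}$ and $\delta=(f_k(\I)-\I)/(2\I)$. A direct computation gives
\[
z_k+z_{k-1}=\frac{\varrho\,(1+z_{k-1})}{1+\varrho},\qquad\varrho=(1-A)z_{k-1}+\delta(1+z_{k-1}).
\]
By Lemma~\ref{lem:ref}, $t_k\ge c$ and
\[
|1-A|\lesssim h^{-1}+|\alpha_k|+k^{-2},\qquad|\delta-\alpha_k|\lesssim(h^{-1}+|\alpha_k|)|\alpha_k|+k^{-2}.
\]
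Since $U_k\to0$ and $\delta\to0$, we also have $|\varrho|\le1-c/2$ for large $n$. Therefore
\[
z_k+z_{k-1}=\delta+O\big((|1-A|+|\delta|)|z_{k-1}|+|\delta|^2\big).
\]
Multiply by $(-1)^k$ and sum.
\end{proof}

\begin{proposition}\label{prop:lower}
If $S_\infty<\infty$, then $J\in\cJ$.
\end{proposition}
\begin{proof}
Take $N=\infty$ and $z_k=(\zeta_k-\I)/(\zeta_k+\I)$. For $k\ge2$ and $y\le(2k)^\beta$, Lemma~\ref{lem:ref}(a) and \eqref{eq:H} show that the $k$-th terms of the entropy add up to at least $cyk^{-\beta}\min\{1,\eta_k^2+\xi_k^2\}$. This minimum is at least $c|z_k|^2$, so
\begin{equation}\label{eq:zsum}
\sum_{k\ge2}\ \sum_{j:\,y_j\le(2k)^\beta}\frac{y_j}{k^\beta}\,|z_k(y_j)|^2<\infty .
\end{equation}
For large $k$ there are at least $ck$ points $y_j$ in $[k^\beta/2,k^\beta]$. Choose one at which $|z_{k-1}|+|z_k|$ takes its least value $\varepsilon_k$. Then $\sum k\varepsilon_k^2<\infty$. At this point $t_k\asymp\Lambda_k\asymp1$, and the imaginary and real parts of \eqref{eq:ric} give $|U_k|+|\im\alpha_k|\lesssim\varepsilon_k$. Hence $\sum k|\alpha_k|^2<\infty$. In particular, $\sum_I|\alpha_k|^2\lesssim1/h$ for every block.

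Now let $I$ be a block with large $n$, and put $Y=n^\beta/h\ge n^{\beta-1}$. There are at least $cY^\rho=cW_I$ points $y_j$ in $[Y/2,Y]$. At each of them, \eqref{eq:orbit} and the Cauchy--Schwarz inequality give
\[
\Omega_I(\alpha)^2\lesssim\frac1h\sum_{k=n-1}^{n+h-1}|z_k(y_j)|^2+\frac1h\sum_{k\in I}|\alpha_k|^2+\frac{h^2}{n^4}.
\]
Average over these $j$, multiply by $W_I$, and sum over $I$. In the first term $1/h\asymp y_j/k^\beta$, so each pair $(j,k)$ occurs for a bounded number of blocks, and the sum converges by \eqref{eq:zsum}. The second term contributes at most $C\sum k|\alpha_k|^2$, and the third is summable by \eqref{eq:err}. Lemmas~\ref{lem:X} and~\ref{lem:ref}(d) finish the proof.
\end{proof}

For the converse, let $\alpha\in\cX$ with $\re\alpha_1=0$. For finite $N$, let $J_N$ be the matrix of size $N$ given by \eqref{eq:alpha} after $\alpha_k$ has been replaced by zero for $k\ge N/2$. Using its polynomials, put
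\[
E_N=\sqrt{\pi/\sigma_N}\,\big(\sigma_Nb_NP_N+\I P_{N-1}\big).
\]
By \eqref{eq:CD} and \eqref{eq:ker}, $E_N$ is a Hermite--Biehler polynomial of degree $N$ with $K_{E_N}(z,z)=\sum_{l<N}|P_l(z)|^2$. Hence $P_0,\dots,P_{N-1}$ are orthonormal with respect to $|E_N|^{-2}dx$.

\begin{proposition}\label{prop:upper}
For $\alpha\in\cX$, the left side of \eqref{eq:sum} with $E=E_N$ is bounded in $N$.
\end{proposition}
\begin{proof}
We proceed in four steps. Throughout, $y=y_j$ with $j\le N$, $\dist$ is the hyperbolic distance in $\C_+$, and $d_k=\dist(\zeta_k,\I)$.

\emph{I. A partition.} Call a block admissible if $h=1$ or $y\le n^\beta/h$. The maximal admissible blocks in $[1,N/2)$ form a partition. A block of this partition is called \emph{late} if $h=n$ and $y\le n^{\beta-1}$, and \emph{early} otherwise. The late blocks follow all the early ones. An early block either equals $\{1\}$ or is half of a non-admissible block. Hence, by Lemma~\ref{lem:ref}(a),
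\begin{equation}\label{eq:damp}
\sum_{k\in I}(1-t_k)\asymp1\quad(I\text{ early}),\qquad\sum_{I\text{ late}}\ \sum_{k\in I}(1-t_k)\lesssim1 .
\end{equation}
Put
\[
m_I=\Big(M_I(\alpha)+\frac h{n^2}\Big)\min\Big\{1,\frac{n^\beta}y\Big\},\qquad
Q(y)=\sum_{I\text{ early}}m_I^2+\Big(\sum_{I\text{ late}}m_I\Big)^2 .
\]
By Lemma~\ref{lem:X}, $m_I\to0$ as $n\to\infty$, uniformly in $y$. We claim that
\begin{equation}\label{eq:Q}
\sum_jQ(y_j)\lesssim\sum_IW_I\big(M_I(\alpha)+h/n^2\big)^2<\infty .
\end{equation}
Indeed, a block with $h>1$ is admissible for $O(W_I)$ values of $j$, and for $h=1$ we have $\sum_j\min\{1,n^\beta/y_j\}^2\lesssim n=W_I$. For the late blocks, the Cauchy--Schwarz inequality gives $(\sum m_I)^2\lesssim\sum m_I^2(n^{\beta-1}/y)^{\rho/2}$. The sum of $(n^{\beta-1}/y_j)^{\rho/2}$ over $y_j\le n^{\beta-1}$ is $O(n^{1-\rho})=O(W_I)$. This proves \eqref{eq:Q}.

\emph{II. Orbits starting from $\I$.} The derivative of $f_k$ in the hyperbolic metric is
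\[
\frac{t_ke^{2U_k}\im(-1/\zeta)}{1-t_k+t_ke^{2U_k}\im(-1/\zeta)}.
\]
It is at most $1$ everywhere, and at most $1-c(1-t_k)$ on any fixed compact subset of $\C_+$. By Lemma~\ref{lem:ref},
\begin{equation}\label{eq:step}
\dist(f_k(\I),\I)\lesssim(|\alpha_k|+k^{-2})\min\{1,k^\beta/y\}\qquad(k<N/2),
\end{equation}
and $\dist(f_k(\I),\I)\lesssim N^{-2}$ for $k\ge N/2$. For a block $I$ of the partition, define $\tilde\zeta_{n-1}=\I$ and $\tilde\zeta_k=f_k(\tilde\zeta_{k-1})$. Then
\begin{equation}\label{eq:loc}
\dist(\tilde\zeta_k,\I)\lesssim m_I,\qquad k\in I .
\end{equation}
If $h=1$ or $n$ is bounded, this follows from \eqref{eq:step}. Otherwise Lemma~\ref{lem:orbit} applies. As $\sum_I(1/h+|\alpha_k|)\lesssim1$ and $|\alpha_k|\le2M_I(\alpha)$, Gronwall's inequality gives $|z_k|\lesssim m_I$. This implies \eqref{eq:loc} because $m_I$ is small.

\emph{III. The actual orbit.} On $I$, the numbers $D_k=\dist(\zeta_k,\tilde\zeta_k)$ do not increase, and $D_{n-1}=d_{n-1}$. Thus
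\begin{equation}\label{eq:inside}
d_k\le d_{n-1}+Cm_I,\qquad k\in I .
\end{equation}
Apply the bound for the derivative on the first unit of length of the geodesic from $\tilde\zeta_{k-1}$ to $\zeta_{k-1}$. It gives $D_k\le D_{k-1}-c(1-t_k)\min\{D_{k-1},1\}$. If $I$ is early and $n'$ is its last element, then by \eqref{eq:damp}
\begin{equation}\label{eq:contr}
D_{n'}\le d_{n-1}-c\min\{D_{n'},1\},\qquad d_{n'}\le D_{n'}+Cm_I .
\end{equation}
So $d_{n'}\le\max\{d_{n-1},2\}$ once $n$ exceeds a fixed number. The late blocks increase $d_k$ by at most $C\sqrt{Q(y)}$ in total, and the indices $k\ge N/2$ by at most $C/N$. Hence $d_k\lesssim1$ for all $k\le N$.

With this bound, \eqref{eq:contr} gives $d_{n'}\le(1-c)d_{n-1}+Cm_I$ for early blocks, and so $\sum_{I\text{ early}}d_{n'}^2\lesssim Q(y)$. Together with \eqref{eq:inside} and \eqref{eq:damp}, this yields
\[
\sum_{k<N/2}(1-t_k)d_{k-1}^2+d_{N/2-1}^2\lesssim Q(y).
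\]
For $k\ge N/2$ we have $d_k\le(1-c(1-t_k))d_{k-1}+CN^{-2}$. Summing, we see that both $\max d_k$ and $\sum(1-t_k)d_{k-1}$ over this range are $O(d_{N/2-1}+1/N)$. Altogether,
\begin{equation}\label{eq:total}
\sum_{k=1}^N(1-t_k)d_{k-1}^2+d_N^2\lesssim Q(y)+N^{-2}.
\end{equation}

\emph{IV. The entropy.} Since $d_k\lesssim1$ and $p_k\le2(1-t_{k+1})$, it follows from \eqref{eq:H} that
\[
H_k\lesssim(1-t_k)d_{k-1}^2+t_kU_k^2,\qquad p_k\log(1+\xi_k^2)\lesssim(1-t_{k+1})d_k^2 .
\]
Also $\Theta_{E_N}(\I y)=(\sigma_NR_N-\I)/(\sigma_NR_N+\I)$, so Lemma~\ref{lem:ref}(c) gives
\[
-\log(1-|\Theta_{E_N}(\I y)|^2)\lesssim d_N^2+N^{-4}.
\]
Finally, $\sum_jt_k(y_j)\le k-1$ by \eqref{eq:a}. In view of \eqref{eq:total}, the left side of \eqref{eq:sum} is at most a constant times
\[
\sum_{j\le N}\big(Q(y_j)+N^{-2}\big)+\sum_kk\big(|\alpha_k|^2+k^{-4}\big),
\]
which is bounded by \eqref{eq:Q} and \eqref{eq:incl}.
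\end{proof}

\section{The de Branges space of the matrix}\label{sec:dB}
We now let $N$ tend to infinity. First we settle the density of polynomials.

\begin{lemma}\label{lem:dense}
If $E\in\cE$, then the polynomials form a dense subspace of $\cH(E)$.
\end{lemma}
\begin{proof}
Put $G=E_0/E=e^{-g}$. For a polynomial $F$, the function $(z+\I)F/E_0$ is bounded in $\C_+$, so $F\in\cH(E)$ by (D3). The map $F\mapsto F/E_0$ is an isometry of $\cH(E)$ into $L=L_2(|G|^2dx)$.

By Beurling's theorem, the rational functions in $H^2$ are dense in the subspace $G^{-1}H^2$ of $L$. Therefore $P_+$, which is bounded on $L$, is the identity on this subspace and vanishes on its complex conjugate. Let $\Theta_N=E_{0,N}^*/E_{0,N}$ and $\Pi_N=P_+-\Theta_NP_+\overline{\Theta}_N$. In $L_2(\R)$ this is the projection onto the finite-dimensional space $\cP_N/E_{0,N}$, so by continuity it maps $L$ into that space.

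Let $F\in\cH(E)$ and $\varphi=F/E_0\in G^{-1}H^2$. By dominated convergence, $\overline\Theta_N\varphi$ tends in $L$ to $\overline{F^*/E_0}$, which is annihilated by $P_+$. Hence $\Pi_N\varphi\to\varphi$. Finally, $(\Pi_N\varphi)E_{0,N'}$ is a polynomial for $N'\ge N$. Since $|E_{0,N'}|\le|E_0|$ on $\R$, its quotient by $E_0$ tends to $\Pi_N\varphi$ in $L$ as $N'\to\infty$.
\end{proof}

\begin{theorem}\label{thm:dB}
For every $J\in\cJ$ there is a function $E\in\cE$ which belongs to $J$. Conversely, every $E\in\cE$ with $\int|E|^{-2}dx=1$ belongs to some $J\in\cJ$.
\end{theorem}
\begin{proof}
Let $J\in\cJ$, and let $\alpha\in\cX$ be its parameters for $N=\infty$. Each entry of $J_N$ tends to the corresponding entry of $J$, so the moments of $|E_N|^{-2}dx$ tend to those of $J$. Write $E_N=A_NE_{0,N}e^{g_N}$ with $g_N(\I)=0$. After multiplying $E_N$ by a unimodular constant we may take $A_N>0$.

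Since $S_N(w_{0,N})\ge0$, the sum rule \eqref{eq:sum} and Proposition~\ref{prop:upper} show that $\cD(g_N)$ is bounded. Along a subsequence, $g_N\to g$ in $\C_+$ with $\cD(g)<\infty$. By (D2), every moment of $|E_{0,N}e^{g_N}|^{-2}$ tends to the corresponding moment of $|E_0e^g|^{-2}$. The moment of order zero shows that $A_N\to A\in(0,\infty)$. Thus the polynomials of $J$ are orthonormal with respect to $|E|^{-2}dx$, where $E=AE_0e^g$.

The pointwise bound in (D2) and the inequality $|E_N^*|\le|E_N|$ in $\C_+$ give a locally integrable majorant of $\log|E_N|$ in $\C$, independent of $N$. By subharmonicity, the $E_N$ are locally uniformly bounded. Hence $E$ extends to an entire function with $|E^*|\le|E|$ in $\C_+$. It has no real zeros, since $g'$ would not be square integrable near such a zero. If $E^*/E$ were constant, $\phi_0-\im g$ would be constant on $\R$. This is excluded by (D2), because $|\phi_0|$ grows like $|x|^\rho$. So $E\in\cE$, and $E$ belongs to $J$ by Lemma~\ref{lem:dense}.

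Conversely, let $E=E_0e^g\in\cE$ be normalized, and let $J$ be the Jacobi operator of the weight $|E|^{-2}$. By Lemma~\ref{lem:dense}, $E$ belongs to $J$. Proposition~\ref{prop:upper} with $\alpha=0$, together with \eqref{eq:sum}, shows that $S_N(w_{0,N})$ is bounded. By \eqref{eq:ineq}, so is $S_N(w_N)$, where $w_N=|E_{0,N}e^g|^{-2}$. The moments of $w_N$ tend to those of $|E|^{-2}$ by dominated convergence. Hence each term of $S_N(w_N)$ tends to the corresponding term of the entropy $S_\infty$ of $J$. Fatou's lemma gives $S_\infty<\infty$, and $J\in\cJ$ by Proposition~\ref{prop:lower}.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:ns}
It remains to express the condition $E\in\cE$ through two of the sets \eqref{eq:spectra}. We use the following elementary lemma.

\begin{lemma}\label{lem:sample}
Let $\{s_k\}_{k\in\Z}$ be strictly increasing, with $s_{k+1}-s_k\to1$ as $|k|\to\infty$. Let $\psi\in C^1(\R)$, and suppose that the numbers $o_k=\int_{s_k}^{s_{k+1}}|\psi'|$ are square summable. If $\psi\in\dot H^{1/2}$, then $\{\psi(s_k)\}\in h^{1/2}$. The converse holds if $\psi'\in L_2(\R)$.
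\end{lemma}
\begin{proof}
Let $s\in[s_j,s_{j+1}]$ and $t\in[s_k,s_{k+1}]$, with $|j-k|\ge2$. Then $|s-t|\asymp|j-k|$, and $\psi(s)-\psi(t)$ differs from $\psi(s_j)-\psi(s_k)$ by at most $o_j+o_k$. The corresponding parts of the double integral and of the double sum therefore converge together. The rest of the sum is at most $2\sum o_k^2$, and the rest of the integral is at most $C\int|\psi'|^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\beta>1$ and $\gamma\in\R$. Every operator in $\cJ$ is in the limit circle case. Two sets of real numbers are the spectra of two different self-adjoint extensions $J(\tau_1)$, $J(\tau_2)$ of an operator $J\in\cJ$ if and only if they can be enumerated as $\{\lambda_k\}_{k\in\Z}$, $\{\mu_k\}_{k\in\Z}$ so that the following conditions hold.
\begin{enumerate}
\item $\lambda_k<\mu_k<\lambda_{k+1}$ for all $k$.
\item $\lambda_k=X\big(k+\frac\gamma2\sgn k+\epsilon_k\big)$, where $\{\epsilon_k\}\in h^{1/2}$.
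\item For some $\theta\in(0,1)$, the numbers $\delta_k=\dfrac{\mu_k-\lambda_k}{\lambda_{k+1}-\lambda_k}-\theta$ are square summable.
\end{enumerate}
The operator $J$ and the parameters $\tau_1,\tau_2$ are then unique.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:dB}, and the last one is \cite[Thm.\,1]{SW}. With a smooth increasing function $\phi$ we associate
\[
\Phi(s)=\frac{\phi(X(s))}\pi,\qquad\psi(s)=s-\Phi(s)-\frac\gamma\pi\arctan X(s).
\]
By \eqref{eq:phi0}, $\phi_0-\phi=\pi\psi\circ X^{-1}-\im g_0$. So (D1) gives
\begin{equation}\label{eq:equiv}
\phi_0-\phi\in\dot H^{1/2}\iff\psi\in\dot H^{1/2}.
\end{equation}

We first prove necessity. Let $E\in\cE$ belong to $J$, and let $\phi$ be its phase. Then $f=\phi_0-\phi\in\dot H^{1/2}$. Apply \eqref{eq:sin} to $\phi$ and to $\phi_0$. The triangle inequality in $L_2(dt)$ gives
\[
\pi\Big(\sqrt{\phi'(x)}-\sqrt{\phi_0'(x)}\Big)^2\le\int\frac{|f(x)-f(t)|^2}{(x-t)^2}\,dt .
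\]
The right side is integrable in $x$, and so is $\phi_0'-\pi(X^{-1})'$ by \eqref{eq:phi0}. Substituting $x=X(s)$, we find that $\sqrt{\Phi'}-1\in L_2(\R)$. Hence $\Phi'-1\in L_2+L_1$, and the integrals of $|\Phi'-1|$ over the intervals $[l,l+1]$, $l\in\Z$, are square summable. In particular, $\Phi$ maps $\R$ onto $\R$.

By \eqref{eq:spectra}, the two spectra are $\lambda_k=X(s_k)$ and $\mu_k=X(s_k')$, where $\Phi(s_k)=\theta_0+k$ and $\Phi(s_k')=\theta_0+\theta+k$ for some $\theta_0\in\R$ and $\theta\in(0,1)$. Condition 1 is clear. The bound on $\Phi'-1$ shows that $s_{k+1}-s_k-1$ and $s_k'-s_k-\theta$ are square summable. Condition 3 follows, since
\[
\frac{\mu_k-\lambda_k}{\lambda_{k+1}-\lambda_k}=\frac{s_k'-s_k}{s_{k+1}-s_k}+O(1/|k|).
\]
Finally, $\epsilon_k=\theta_0+\psi(s_k)+O(|k|^{-\beta})$, so condition 2 follows from \eqref{eq:equiv} and Lemma~\ref{lem:sample}.

We now prove sufficiency. Put $s_k=X^{-1}(\lambda_k)$, $\ell_k=\lambda_{k+1}-\lambda_k$ and $e_k=|s_{k+1}-s_k-1|$. By condition 2, $\{e_k\}\in l_2$.

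\emph{I. The phase.} For $z,\omega\in\C_+$ define, with principal logarithms,
\begin{gather*}
L(\omega,\delta)=\log(1+(\theta+\delta)\omega)-\theta\log(1+\omega),\qquad\omega_j=\frac{\ell_j}{\lambda_j-z},\\
m(z)=\exp\Big(\I\pi\theta+\sum_jL(\omega_j,\delta_j)\Big).
\end{gather*}
The series converges, since $L(\omega,\delta)=\delta\omega+O(\omega^2)$ and $\omega_j=O(1/|j|)$ for fixed $z$. Keeping only the terms with $|j|\le l$, one obtains in place of $m$ the function
\[
\Big(\frac{z-\lambda_{-l}}{\lambda_{l+1}-z}\Big)^\theta\prod_{|j|\le l}\frac{\mu_j-z}{\lambda_j-z}.
\]
Thus $m$ extends to a real meromorphic function with simple poles $\lambda_j$ and simple zeros $\mu_j$. In $\C_+$ its argument is the total angle subtended by the intervals $(\lambda_j,\mu_j)$, which lies in $(0,\pi)$. Therefore
\[
\Theta=\frac{m-e^{\I\pi\theta}}{m-e^{-\I\pi\theta}}
\]
satisfies $|\Theta|<1$ in $\C_+$ and $\Theta=e^{2\I\phi}$ on $\R$, where $\phi$ is real analytic and increasing. We can normalize it so that $\phi(\lambda_k)=\pi k$ and $\phi(\mu_k)=\pi(k+\theta)$. For the sequences $\{j\}$ and $\{j+\theta\}$, the same construction gives $m_0(w)=\sin\pi(w-\theta)/\sin\pi w$ in place of $m$, and $e^{2\pi\I w}$ in place of $\Theta$.

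\emph{II. Comparison with $m_0$.} Fix a circle $\mathcal C$ with centre $\frac12$ which encloses $[0,1]$ and avoids $\Z\cup(\theta+\Z)$. We claim that, for large $|k|$,
\begin{equation}\label{eq:mm0}
m(\lambda_k+\ell_kw)=m_0(w)(1+O(\varepsilon_k)),\qquad w\in\mathcal C,
\end{equation}
where $\{\varepsilon_k\}\in l_2$. By symmetry it suffices to consider $\im w>0$. Put $z=\lambda_k+\ell_kw$, $\omega_j^0=(j-k-w)^{-1}$ and $D=1+|j-k|$. Let $e_{jk}$ be the sum of $e_l$ over $l$ from $j$ to $k$, both included.

If $|j-k|\le|k|/2$, then for these $l$ we have $\ell_l=X'(s_j)(s_{l+1}-s_l)(1+O(D/|k|))$, and $\ell_j=X'(s_j)(1+O(e_j+1/|k|))$. Hence
\[
1/\omega_j=1/\omega_j^0+O\big(e_{jk}+De_j+D^2/|k|\big).
\]
Moreover, $|\omega_j|\lesssim1/D$ for all $j$. For bounded $D$ this follows from the last formula, and for large $D$ from $|\lambda_j-\lambda_k|\gtrsim D(|j|+|k|)^{\beta-1}\gtrsim D(\ell_j+\ell_k)$. Consequently, for all $j$,
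\[
|\omega_j-\omega_j^0|\lesssim\frac{e_{jk}}{D^2}+\frac{e_j}D+\frac1{|j|+|k|}.
\]
We also have
\[
L(\omega_j,\delta_j)-L(\omega_j^0,0)=\delta_j\omega_j^0+O\Big(\frac{|\delta_j|}{D^2}+\Big(|\delta_j|+\frac1D\Big)|\omega_j-\omega_j^0|\Big).
\]
For large $D$ this comes from the power series of $L$. For bounded $D$ it holds because the expressions under the logarithms stay in $\C_+$ and away from zero.

Sum over $j$, using $e_{jk}\lesssim\sqrt D$ and $\sum_je_{jk}D^{-3}\lesssim\sum_je_jD^{-2}$. The modulus of the sum is at most a constant times
\[
\varepsilon_k:=\Big|\sum_{j\ne k}\frac{\delta_j}{j-k}\Big|+\sum_j\Big(\frac{|\delta_j|+e_j}{D^{3/2}}+\frac{|\delta_j|e_j}D+\frac{|\delta_j|}{|j|+|k|}\Big)+\frac{\log|k|}{|k|}.
\]
This sequence is in $l_2$ by the boundedness of the discrete Hilbert transform, Young's inequality and Hilbert's inequality. The claim is proved.

\emph{III. The function $E$.} For large $|k|$, the functions $m(\lambda_k+\ell_kw)$ and $m_0(w)$ have the same number of poles inside $\mathcal C$. Since $m_0$ omits the value $e^{-\I\pi\theta}$, \eqref{eq:mm0} and the argument principle show that $\Theta(\lambda_k+\ell_kw)$ has no poles there. By the maximum principle it equals $e^{2\pi\I w}+O(\varepsilon_k)$ in the whole disc. Cauchy's estimate gives $\ell_k\phi'=\pi+O(\varepsilon_k)$ on $[\lambda_k,\lambda_{k+1}]$, and so
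\[
\Phi'(s)=1+O(\varepsilon_k+e_k+1/|k|),\qquad s\in[s_k,s_{k+1}].
\]
Thus $\psi'\in L_2(\R)$. Also $\psi(s_k)=\epsilon_k+O(|k|^{-\beta})$. By Lemma~\ref{lem:sample} and \eqref{eq:equiv}, there is a function $g$ with $\cD(g)<\infty$ and $\im g=\phi_0-\phi$ on $\R$. It continues analytically across $\R$, because $\phi_0-\phi$ is real analytic.

The function $E=E_0e^g$ satisfies $\overline E=\Theta E$ on $\R$. The formula $E^*=\Theta E$ therefore extends it to a Hermite--Biehler function in $\cE$ with phase $\phi$. By Theorem~\ref{thm:dB}, a positive multiple of $E$ belongs to some $J\in\cJ$. By \eqref{eq:spectra}, $\{\lambda_k\}$ and $\{\mu_k\}$ are the spectra of two different self-adjoint extensions of $J$.
\end{proof}

\begin{remark}
By \eqref{eq:incl}, conditions 1--3 hold whenever $\sum n^{2-\rho}(u_n^2+v_n^2)<\infty$, and they imply $\sum n(u_n^2+v_n^2)<\infty$. No condition on $|u_n|$ and $|v_n|$ alone is equivalent to them. Indeed, $\{n^{-1-\delta}\}\in\cX$ for every $\delta>0$, whereas $\{(-1)^nn^{-1-\delta}\}\in\cX$ only if $2\delta>1-\rho$.
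\end{remark}

\begin{remark}
Changing the sign of the diagonal reflects all the spectra. By uniqueness, two sets which are symmetric about the origin give $q_n\equiv0$. This is the case of a Stieltjes string \cite[Appendix]{Ak}. For example, symmetrizing the quartic birth and death process of Berg and Valent \cite{BV} gives $b_n=2n\sqrt{4n^2-1}$. Here $J/4\in\cJ$ with $\beta=2$, $\gamma=0$ and $c_2=\Gamma(\frac14)^2/(4\pi^{3/2})$. The two spectra known explicitly are $\{4X(k)\}$ and $\{4X(k+\frac12)\}$, in agreement with Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
The positivity of the entropy uses the fact that the zeros of $E_0$ are purely imaginary. For this reason our argument does not cover matrices for which $q_n/b_n$ has a non-zero limit.
\end{remark}

\end{document}
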